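# All-power factorization of inclusive deep inelastic scattering, pointwise in $x$ and uniformly up to threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scheme-invariant formulation of inclusive deep inelastic scattering derives the convolution formula from an assumed collar equivalence, which contains the bound on the remainder. We prove the convolution formula without that assumption, at every order of perturbation theory and every power of $1/Q$. The result covers forward Compton graphs with arbitrary masses and numerators and a target below threshold, including QCD with a spacelike target. It holds pointwise on the physical cut, with all $x$-derivatives. For $x_0\le x<1$ the remainder after $N$ powers is bounded, up to logarithms, by $(1-x)^{-K}(\Lambda^2/W^2)^{N+1}$, where $W^2=Q^2(1-x)/x$ and $K$ does not depend on $N$. The parameter $\Lambda^2/W^2$ is optimal. The same estimate makes the operator product expansion uniform in the spin. In a gauge theory the collinear factors are multiparton light-ray correlators. Their rewriting in terms of Wilson lines is not rederived, but is reduced to identities between fixed moments.

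## 1 Introduction

At large $Q^2$ and fixed Bjorken $x$, the structure functions of inclusive deep inelastic scattering (DIS) are described by

$$
F(x,Q^2)=\sum_a\int_x^1\frac{dz}{z}\,C_a(x/z,Q)\,f_a(z)+\text{power corrections}. \tag{1.1}
$$

Keller [1] organizes the data behind this formula into a scheme-balanced core and a comparison map from that core to a collinear collar. His main theorem derives (1.1) if this map is an equivalence through the chosen power. Completeness of the regions, soft cancellation and the power bound are assumptions there. The physical arguments for them are well established [2,3]. Three difficulties separate those arguments from a mathematical estimate.

First, the rigorous operator product expansion (OPE) [4–6] controls fixed moments, and moments do not control values. If $\varphi$ is a smooth bump, every moment of $\varphi(x)\sin(Q^2x)$ decreases faster than any power of $Q$. The closest earlier work consists of the light-cone expansions of Anikin and Zavialov [7] and the parametric analysis of DIS by Efremov and Radyushkin [8]. We know of no earlier proof of a pointwise all-order remainder bound on the cut.

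Second, on the cut the second Symanzik polynomial has terms of both signs. Cancellations among them can produce hidden regions, which lie outside all-order classifications of facet regions [9,10].

Third, the expansion is not uniform as $x\to1$. Its effective parameter is expected to be $\Lambda^2/W^2$ at every twist. Gardi, Korchemsky, Ross and Tafat support this with twist-four and renormalon calculations [11]. Effective-theory analyses of the endpoint work at leading twist [12,13]. A proof must exclude, for example, a tower of corrections in $\Lambda^2/(Q^2(1-x)^2)$.

We address all three difficulties graph by graph. For $x_0\le x<1$ and $W\ge W_0$, Theorem 6.2 shows that the structure function differs from a finite sum of hard–collinear convolutions by a remainder satisfying

$$
|R_N(x,Q^2)|\le C_N\,(1-x)^{-K}\Big(\frac{\Lambda^2}{W^2}\Big)^{N+1}\Big(1+\log\frac{W^2}{\Lambda^2}\Big)^{d_N}. \tag{1.2}
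$$

Neither $K$ nor $W_0$ depends on $N$. For any $\theta<1$, the expansion therefore reaches every power accuracy uniformly in the range $1-x\ge(\Lambda^2/Q^2)^\theta$. This range extends past $1-x\sim\Lambda/Q$.

The new ingredients are two estimates for resistor networks. One shows that the parametric momentum fraction has no critical value in $(0,1)$. The other shows that, in the collinear collar, one can rescale the hard lines without changing the distance to threshold. The table relates our results to the assumptions of [1].

| Assumption in [1] | Status here |
|---|---|
| Complete region system | Only hard subgraphs contribute (Theorem 6.2) |
| Analytic realization | The convolutions exist at every power (Proposition 3.2) |
| Soft cancellation | No separate soft or jet factor occurs (Proposition 5.1, Theorem 6.2) |
| Power bound | Proved, uniformly up to threshold (Theorem 6.2) |
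| Ward identities, scheme closure | Not needed for the bound; reduced to fixed moments (Corollary 8.2) |

Sections 2 and 3 define the amplitude and the convolutions. Sections 4–6 contain the proof. Section 7 gives two one-loop checks, and Section 8 treats QCD.

## 2 Forward Compton graphs and resistor networks

### 2.1 Kinematics and admissible graphs

Let $G$ be a connected graph with edge set $E$ and $L$ loops. The momentum $q$ enters at a vertex $y$ and leaves at $y'\ne y$. The target momentum $p$ enters at $a$ and leaves at $b\ne a$. Target vertices may coincide with current vertices. Graphs with $y=y'$ or $a=b$ are polynomial in $p\cdot q$ and have no discontinuity. We put

$$
Q^2=-q^2,\qquad \omega=\frac1x=\frac{2p\cdot q}{Q^2},\qquad W^2=Q^2(\omega-1).
$$

Propagators have masses $m_e\ge0$ and positive integer powers. The numerator is any Lorentz-invariant polynomial. The dimension is $D=D_0-2\epsilon$, with $D_0\ge4$ even and

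$$
0<|\epsilon|\le\epsilon_0:=\frac1{4L+4}.
$$

**Definition 2.1 (Admissible graph).** Let $m_*$ be the minimum of $\sum_e m_e$ over edge cuts that separate $a$ from $b$. The graph is *admissible* if $p^2<m_*^2$ and no massless bridge carries identically zero momentum.

The first condition holds for every spacelike target. The second only excludes propagators equal to $1/0$.

The amplitude $T(\omega,Q^2)$ is holomorphic on $\Omega=\mathbb C\setminus\{\omega\in\mathbb R:|\omega|\ge1\}$. Its contribution to a structure function is

$$
F_G(x,Q^2)=\frac{1}{2\pi i}\big[T(1/x+i0,Q^2)-T(1/x-i0,Q^2)\big].
$$

The masses and $p^2$ are fixed in units of a scale $\Lambda$, which we set to $1$. Constants $c,C>0$ may depend on these data. They are locally uniform in $\epsilon\neq0$. We write $X\asymp X'$ for $cX\le X'\le CX$.

### 2.2 Parametric representation

Regard the Schwinger parameter $\alpha_e$ as the resistance of the edge $e$. We use the standard network formulas of [14,15]. The weight of a spanning forest is the product of the $\alpha_e$ over the edges it omits. Define the following sums of weights:

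- $U$, over spanning trees;
- $A$, over two-tree forests separating $y$ from $y'$;
- $A_u$, over those forests of $A$ in which the vertex $u$ is joined to $y$;
- $P$, over two-tree forests separating $a$ from $b$.

The effective resistances are $R:=R(y,y')=A/U$ and $R(a,b)=P/U$. The function $v_u=A_u/A\in[0,1]$ is the harmonic potential with $v_y=1$ and $v_{y'}=0$. Set

$$
\xi=v_a-v_b,\qquad \eta=1-\xi=\frac YA,\qquad Y=A_b+(A-A_a),
$$

$$
M=U\sum_e m_e^2\alpha_e-p^2P,\qquad \bar M=U\sum_{m_e>0}\alpha_e+P,\qquad \sigma=\frac MA .
$$

The polynomials $U,A,Y,\bar M$ have nonnegative coefficients. If $Y\equiv0$, all conditions on $Y$ and $\log\eta$ below are omitted. The second Symanzik polynomial is

$$
\mathcal F=Q^2A(1-\omega\xi)+M=Q^2\omega Y-Q^2(\omega-1)A+M. \tag{2.1}
$$

Admissibility gives

$$
M\asymp\bar M. \tag{2.2}
$$

This is immediate for $p^2<0$. Otherwise the max-flow min-cut theorem supplies a flow from $a$ to $b$ of strength $m_*$, bounded by $m_e$ on each edge. Thomson's principle gives $m_*^2P/U\le\sum m_e^2\alpha_e$, and (2.2) follows from $p^2<m_*^2$.

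### 2.3 Convergent representatives

Put $\ell_e=\log\alpha_e$ and, for $\gamma\subset E$, put $\mathcal E_\gamma=\sum_{e\in\gamma}\partial/\partial\ell_e$. Gaussian integration writes $T$ as a finite combination of integrals

$$
\mathcal I=\int_{\mathbb R^E/\mathbb R} I\,d\ell,\qquad I=\alpha^\nu U^\beta\mathcal F^{-w},\qquad w\in L\epsilon+\mathbb Z,\quad \beta-w\in\epsilon+\mathbb Z. \tag{2.3}
$$

Here the $\nu_e$ are positive integers and $I$ is homogeneous of degree zero. The coefficients are polynomial in $\omega$ and $Q^2$ and meromorphic in $\epsilon$.

By Panzer's partial integrations [16], we may assume that each integral satisfies

$$
\int\alpha^\nu\,U^{\operatorname{Re}\beta}(A+\bar M)^{-\operatorname{Re}w}\,d\ell<\infty, \tag{2.4}
$$

with an integrand that decays exponentially in $\ell$.

We recall why this applies. In each Hepp sector, each of $U$, $A$, $\bar M$ and $A+\bar M$ is comparable to one monomial. Convergence is therefore decided by the orders

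$$
o_\gamma=\sum_{e\in\gamma}\nu_e+\beta\operatorname{ord}_\gamma U-w\operatorname{ord}_\gamma(A+\bar M)
$$

of the proper nonempty subsets $\gamma$, where $\operatorname{ord}_\gamma$ is the lowest degree in the variables of $\gamma$. The identity $o_\gamma\int I=-\int(\mathcal E_\gamma-o_\gamma)I$ produces integrals of the same form. It raises $o_\gamma$ and lowers no other order.

Each $o_\gamma$ lies in $\mathbb Z+k\epsilon$ with $|k|\le L$. The value $k=0$ occurs only if $o_\gamma=\sum_{e\in\gamma}\nu_e>0$, or if $E\setminus\gamma$ consists of massless bridges with zero momentum. Admissibility excludes the second case. The procedure thus introduces no pole in $0<|\epsilon|\le\epsilon_0$.

## 3 Hard coefficients, correlators, and convolution

A *hard subgraph* is a connected subgraph that contains $y,y'$ and is one-particle irreducible once these two vertices are identified. We use one published theorem on asymptotics.

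**Theorem 3.1 (Large-momentum expansion; Smirnov [5]).** *Let $p$ and $q$ be Euclidean, and let $q\to\infty$ in a fixed direction with $p$ and the masses fixed. The dimensionally regularized amplitude has an asymptotic expansion that is a sum over hard subgraphs $\gamma$. The term of $\gamma$ is obtained by Taylor expanding its integrand in its masses and in all entering momenta other than $q$, and inserting the resulting polynomials into $G/\gamma$.*

In this limit $\omega\to0$. We now regroup the series at fixed $\omega$, as in the light-cone expansion [7,8].

Let $\gamma$ have $h$ loops. Let $k_u$ be the momentum, apart from $q$, that enters $\gamma$ at the vertex $u$. Choose a null vector $n$, complex if necessary, with $n\cdot p=1$ and $n\cdot q=0$. Then

$$
q=\tfrac12\omega Q^2n+Q\hat q,\qquad \hat q\cdot p=\hat q\cdot n=0,\qquad \hat q^2=-1.
$$

With $z_u=n\cdot k_u$ and $v\cdot z=\sum_uv_uz_u$, the Gaussian factor of $\gamma$ is

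$$
e^{-RQ^2(1-\omega\,v\cdot z)}\,
\exp\Big(2QR\sum_uv_u\,\hat q\cdot k_u+\sum_{u,u'}g_{uu'}\,k_u\cdot k_{u'}-\sum_{e\in\gamma}m_e^2\alpha_e\Big). \tag{3.1}
$$

Here $R$, $v$ and the Green function $g$, grounded at $y'$, are those of $\gamma$.

Expand the second exponential and integrate over the common scale of the $\alpha_e$. Every factor taken from the second exponent has degree one in $\alpha$, so it costs at least one power of $1/Q$. At each power of $Q$ we obtain finitely many terms

$$
(Q^2)^{-r-h\epsilon}\,\omega^{j}\,O(k)\,\Gamma(s)\,\big\langle\mathsf C(v),(1-\omega\,v\cdot z)^{-s}\big\rangle,\qquad s\in h\epsilon+\mathbb Z.
$$

Here $O$ is a polynomial, and $\langle\mathsf C,\varphi\rangle$ is a regularized integral $\int\alpha^\nu U_\gamma^\beta A_\gamma^{-s}\varphi(v(\alpha))\,d\ell$.

For polynomial $\varphi$, define $\langle\mathsf f,\varphi\rangle$ as the Feynman integral of $G/\gamma$ with the insertion $O(k)\varphi(z)$. This is the contribution of $G/\gamma$ to a target correlator of fields on a light ray, with momentum fractions $z_u$ and derivatives specified by $O$. Terms with half-integer $r$ are odd in $\hat q$, and their correlators vanish.

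The support property in the next statement goes back to Radyushkin [17].

**Proposition 3.2 (Existence of the factors).** *The functionals $\mathsf C$ and $\mathsf f$ are compactly supported distributions, meromorphic in $\epsilon$ and without poles in $0<|\epsilon|\le\epsilon_0$. On the product of their supports, $|v\cdot z|\le1$.*

*Proof.* Gaussian integration over $G/\gamma$ replaces $k_u$ by $\zeta_u(\alpha)p$ plus a fluctuation. Here $\zeta_u$ is the current entering $\gamma$ at $u$ when a unit current passes from $a$ to $b$ through $G/\gamma$. Since $n^2=0$, the fluctuations of the $z_u$ do not contract with each other. Their finitely many contractions with the rest of the numerator differentiate $\varphi$. Thus $\langle\mathsf f,\varphi\rangle$ is a finite sum of parametric integrals of derivatives of $\varphi$ at $\zeta(\alpha)$. It vanishes if $G/\gamma$ is scaleless, and it is a point evaluation if $\gamma=G$.

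In Hepp variables, each density is a product of powers times a smooth function. The maps $v$ and $\zeta$ are smooth up to the boundary, since their numerators contain only monomials of their denominators. Taylor subtraction therefore defines both functionals on smooth $\varphi$, and the poles are located as in Section 2.3.

Finally, the unit current is a convex combination of flows along simple paths, each of which meets the contracted vertex at most once. Hence $\sum\zeta_u=0$ and $\sum|\zeta_u|\le2$. Together with $0\le v_u\le1$, this gives $|v\cdot\zeta|\le1$. ∎

**Definition 3.3 (Factorized expression).** Summing all terms with given $r$ and $h$, put

$$
\Phi_{r,h}(\omega)=\sum_i\omega^{j_i}\,\Gamma(s_i)\big\langle\mathsf C_i(v)\,\mathsf f_i(z),(1-\omega\,v\cdot z)^{-s_i}\big\rangle,
\qquad
T_N=\sum_{r\le N}\sum_{h=0}^L\frac{\Phi_{r,h}(\omega)}{(Q^2)^{r+h\epsilon}}. \tag{3.2}
$$

These sums are finite, and $\Phi_{r,h}$ is holomorphic on $\Omega$. By construction, expanding (3.2) in $\omega$ returns the series of Theorem 3.1. The discontinuity of $\Phi_{r,h}$, divided by $2\pi i$, is

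$$
\sum_i\frac{x^{-j_i}}{\Gamma(1-s_i)}\Big\langle\mathsf C_i(v)\,\mathsf f_i(z),\Big(\frac{v\cdot z}{x}-1\Big)_+^{-s_i}\Big\rangle. \tag{3.3}
$$

Smearing the kernel in $x>0$ gives a smooth function of $v\cdot z$, so (3.3) is a well-defined distribution at every power. When two parton lines attach to $\gamma$, there is one independent fraction, and (3.3) is a Mellin convolution as in (1.1).

## 4 From spanning trees to the collinear collar

### 4.1 The momentum fraction has no interior critical value

**Proposition 4.1 (Gradient inequality).** *In every resistor network,*

$$
\sum_e\Big|\frac{\partial\xi}{\partial\ell_e}\Big|\ \ge\ 2|\xi|\,(1-|\xi|). \tag{4.1}
$$

*Proof.* Exchanging $a$ and $b$ if necessary, assume $\xi>0$. Let $\psi(0)=0$, with $\psi'=1-\xi$ on $[v_b,v_a]$ and $\psi'=-\xi$ elsewhere. Then $\psi(1)=0$. For an edge $e=uu'$ put

$$
X_e=\frac{\psi(v_u)-\psi(v_{u'})}{v_u-v_{u'}}\in[-\xi,1-\xi],
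$$

and put $X_e=0$ if $v_u=v_{u'}$. With resistances $\alpha_e(1+sX_e)$, the original currents obey Ohm's law for the potential $v+s\psi(v)$. Hence

$$
X\cdot\nabla_\ell\,\xi=\psi(v_a)-\psi(v_b)=\xi(1-\xi).
$$

Since $\xi$ is homogeneous of degree zero, we may add a constant to all $X_e$ and arrange $|X_e|\le\frac12$. This gives (4.1). ∎

Two resistors in series, with $a=y$ and $b$ the middle vertex, give equality.

### 4.2 Rescaling the hard lines at fixed distance from threshold

In parameter space the collinear collar is the set where $\sigma$ is large.

**Definition 4.2 (Type and defect).** A *type* is a pair $t=(\gamma,h)$ with $\gamma\subset E$ and $h\in\{0,\dots,L\}$. A monomial of $U$ or $\bar M$ is *off type* if its degree in the variables of $\gamma$ differs from $h$. A monomial of $A$ or $Y$ is off type if that degree differs from $h+1$. The *defect* of $t$ is

$$
\Delta_t(\alpha)=\sum_{\Pi\in\{U,A,Y,\bar M\}}\ \sum_{\mathfrak m\text{ off type in }\Pi}\frac{\mathfrak m}{\Pi}.
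$$

The defect is bounded, and

$$
\mathcal E_\gamma\log\sigma=-1+O(\Delta_t),\qquad \mathcal E_\gamma\log\eta=O(\Delta_t). \tag{4.2}
$$

Uniformity at threshold will come from the requirement that $A$ and $Y$ have the same degree.

**Proposition 4.3 (Collar estimate).** *There are $c,C>0$ such that $\min_t\Delta_t(\alpha)\le C\sigma(\alpha)^{-c}$ for all positive $\alpha$.*

*Proof.* We compare monomials along rays, as in the geometric approach to regions [18]. For $\lambda\in\mathbb R^E$ let $\Pi^{\rm tr}(\lambda)$ be the largest $\lambda$-degree of a monomial of $\Pi$. Let $\operatorname{in}_\lambda\Pi$ be the sum of the terms of that degree. Steps 1–4 prove the following claim:

> If $\bar M^{\rm tr}(\lambda)>A^{\rm tr}(\lambda)$, then for some type no $\operatorname{in}_\lambda\Pi$ contains an off-type monomial.

*Step 1: choice of $\gamma$.* Put $\alpha_e=\alpha^0_ee^{s\lambda_e}$, with $\alpha^0$ arbitrary and positive, and let $s\to\infty$. Choose a spanning tree at random with probability proportional to its weight. Let $\pi_e$ and $\pi_u$ be the probabilities that its path from $y$ to $y'$ contains the edge $e$ or the vertex $u$.

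The trees with positive limiting probability are the *minimal* ones, which minimize the sum of $\lambda_e$ over their edges. Let $\gamma$ be the union of their paths from $y$ to $y'$. Then $\pi_e$ and $\pi_u$ have positive limits on $\gamma$, and $\pi_e\to0$ for $e\notin\gamma$.

Let $i_e$ be the unit current from $y$ to $y'$. We need three inequalities:

$$
|i_e|\le\pi_e,\qquad \alpha_e\pi_e\le R,\qquad \pi_u\,R(u,y')\le|E|\,R\,v_u. \tag{4.3}
$$

The first follows from Kirchhoff's theorem that $i$ is the average of the unit flows along tree paths. For the second, delete $e$ from a tree whose path contains it. This multiplies the weight by $\alpha_e$ and maps such trees injectively to forests of $A$. For the third, take a tree whose path contains $u$ and delete any one path edge between $u$ and $y'$. Each forest of $A_u$ arises at most $|E|$ times in this way. The resistances along that part of the path sum to at least $R(u,y')$, by Rayleigh monotonicity.

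*Step 2: the polynomial $U$.* For each value taken by $\lambda$, form the graph of the edges with that value, after contracting all edges with smaller values. By the greedy algorithm, a tree is minimal exactly when it meets every block of each such graph in a spanning tree of that block.

Suppose the path of a minimal tree $\mathsf T$ uses an edge of a block $B$, and let $e$ be any edge of $B$. The components of $\mathsf T\setminus B$ correspond bijectively to the vertices of $B$, and $y,y'$ lie in different components. In a block, two distinct vertices can be joined by a simple path through any prescribed edge. Take such a path through $e$, extend it to a spanning tree of $B$, and substitute this tree for $\mathsf T\cap B$. The result is a minimal tree whose path contains $e$.

Thus $\gamma$ is a union of blocks, and $h:=|\gamma\setminus\mathsf T|$ is the same for all minimal trees. Hence $\mathcal E_\gamma\log U\to h$.

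*Step 3: the polynomials $A$ and $\bar M$.* We have $\partial R/\partial\alpha_e=i_e^2$ and $\sum\alpha_ei_e^2=R$. By (4.3),

$$
0\le1-\mathcal E_\gamma\log R=\sum_{e\notin\gamma}\frac{\alpha_ei_e^2}{R}\le\sum_{e\notin\gamma}\pi_e\to0.
$$

The function $Z=\bar M/U$ satisfies $0\le\partial Z/\partial\alpha_e\le2$, and $Z/R\to\infty$ by hypothesis. Therefore

$$
0\le\mathcal E_\gamma\log Z\le\frac{2R}{Z}\sum_{e\in\gamma}\frac1{\pi_e}\to0.
$$

It follows that $\mathcal E_\gamma\log A\to h+1$ and $\mathcal E_\gamma\log\bar M\to h$.

*Step 4: the polynomial $Y$.* Let $\mathcal G$ be the Green function with both $y$ and $y'$ grounded. Let $l_u$ be the net current that leaves $u$ through edges outside $\gamma$. Current conservation gives $l_u=0$ if $u$ is not a vertex of $\gamma$, and (4.3) gives $l_u\to0$ for all $u$. Applying $\mathcal E_{E\setminus\gamma}$ to the equations of harmonicity yields

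$$
\mathcal E_{E\setminus\gamma}\,v_b=\frac1R\sum_{u\in V(\gamma)\setminus\{y,y'\}}\mathcal G(b,u)\,l_u .
$$

For these $u$ we have $v_u>0$, by (4.3). The maximum principle, with boundary $\{y,y',u\}$, gives $\mathcal G(b,u)/\mathcal G(u,u)\le v_b/v_u$. Also $\mathcal G(u,u)\le R(u,y')$. The last inequality of (4.3) now gives

$$
|\mathcal E_{E\setminus\gamma}\,v_b|\le|E|\,v_b\sum_u\frac{|l_u|}{\pi_u}=o(1)\,v_b .
$$

Exchanging $y$ and $y'$ gives the same bound for $1-v_a$. Since $\eta=v_b+(1-v_a)$ has degree zero, $\mathcal E_\gamma\log\eta\to0$. Hence $\mathcal E_\gamma\log Y\to h+1$.

For each $\Pi$, the limit just computed equals $\mathcal E_\gamma\log\operatorname{in}_\lambda\Pi$ evaluated at $\alpha^0$. As $\alpha^0$ is arbitrary, $\operatorname{in}_\lambda\Pi$ is homogeneous of the required degree in the variables of $\gamma$. This proves the claim.

*Step 5: the rate.* If some type has no off-type monomial, there is nothing to prove. Otherwise set

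$$
\phi(\lambda)=\max_t\ \min_{\Pi,\ \mathfrak m\text{ off type}}\big(\Pi^{\rm tr}(\lambda)-\mathfrak m^{\rm tr}(\lambda)\big)\ge0,\qquad \psi=\bar M^{\rm tr}-A^{\rm tr}.
$$

At $\alpha=e^\lambda$ we have $\min_t\Delta_t\le Ce^{-\phi}$ and $\sigma\asymp e^\psi$. The claim says that $\psi>0$ implies $\phi>0$. Divide $\mathbb R^E$ into finitely many simplicial cones on which both functions are linear. For some $c>0$, the inequality $\phi\ge c\psi$ holds on the finitely many generators, and hence everywhere. ∎

## 5 A contour for the physical region

For $\delta>0$ write

$$
\Psi=\frac{\mathcal F}{Q^2A}=1-\omega\xi+\frac\sigma{Q^2},\qquad
\Psi_+=\eta+\delta+\frac{\sigma}{Q^2},\qquad \kappa=\frac1{Q^2\delta}.
$$

The quantity $\Psi_+$ is always evaluated at real $\ell$. Gradient-driven contour deformations are familiar from numerical integration [19]. Here one contour must serve for all $x$ and $Q$.

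**Proposition 5.1 (Uniform contour).** *Fix $0<x_0<1$. There is $\kappa_0\in(0,1]$ such that, for $\kappa\le\kappa_0$, we have $|\Psi|\asymp\Psi_+$ with bounded argument, uniformly in each of the following cases.*

1. *$\omega$ lies in a compact subset of $\Omega$, $\delta=1$, and the contour is real.*
2. *$|\omega|<1$, $\operatorname{Re}\omega\ge0$, $\delta=|1-\omega|$, and the contour is real.*
3. *$\omega_0=1+\delta\le1/x_0$, $|\omega-\omega_0|<c\delta$, and the contour is $\ell\mp i\tau_0\Theta(\ell)$.*

*The vector field $\Theta$ is bounded, has bounded derivatives, and does not depend on $\omega$, $\delta$ or $Q$. In case 3 the contour integral continues $\mathcal I$ analytically from $\pm\operatorname{Im}\omega>0$ to the disc.*

*Proof.* We prove the lower bounds. The upper bounds follow from (2.1).

In case 1, the number $1-\omega\xi$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$, so $|\Psi|\ge c(1+\sigma/Q^2)$.

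In case 2 with $\xi<0$, we have $\operatorname{Re}\Psi\ge1+\sigma/Q^2$. For $\xi\ge0$, write $\Psi=(\eta+\sigma/Q^2)+\xi(1-\omega)$. Both terms have nonnegative real part, the first is real, and $\delta\le2\eta+\xi\delta$. The bound follows.

For case 3 we treat the upper sign. Each of $U,A,Y,M$ is comparable to the sum of the moduli of its terms. Their logarithms are therefore holomorphic, with bounded derivatives, in a fixed strip around real $\ell$.

We first construct $\Theta$ and $\sigma_1$ such that

$$
\Theta\cdot\nabla\log\eta\ge1\ \text{ if }\xi\ge x_0/2,\qquad
\Theta\cdot\nabla\log\sigma\ge1\ \text{ if }\sigma\ge\sigma_1. \tag{5.1}
$$

Start from $X_e=(4/x_0)\operatorname{sign}(\partial\eta/\partial\ell_e)$. By Proposition 4.1, $X\cdot\nabla\log\eta\ge2$ where $\xi\ge x_0/4$. Also $|X\cdot\nabla\log\sigma|\le C_1$ for some $C_1$.

Where $\sigma\ge\sigma_1/2$, choose a type of least defect and subtract $C_1+2$ from the components $X_e$ with $e\in\gamma$. If $\sigma_1$ is large, (4.2) and Proposition 4.3 give both inequalities with right side $3/2$, on the larger sets $\xi\ge x_0/4$ and $\sigma\ge\sigma_1/2$. The functions $\xi$, $\log\sigma$ and the two gradients are uniformly Lipschitz. Convolving the field with a sufficiently narrow bump therefore gives (5.1).

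Let primes denote values at $\ell-i\tau\Theta$, with $0\le\tau\le\tau_0$ and $\tau_0$ small. Taylor's theorem gives $\eta'=\eta(1+O(\tau))$, $\sigma'=\sigma(1+O(\tau))$ and

$$
\operatorname{Im}\eta'\le-\tfrac12\tau\eta\quad(\xi\ge x_0/2),\qquad
\operatorname{Im}\sigma'\le-\tfrac12\tau\sigma+C\tau.
$$

For $\omega=\omega_0+i\chi$ with $0\le\chi\le\delta/8$,

$$
\Psi=-\delta+\omega_0\eta'+\sigma'/Q^2-i\chi\xi'.
$$

The real point $\ell$ lies in one of three sets.

- If $\xi<x_0/2$, then $\operatorname{Re}\Psi\ge\frac14+\sigma/(2Q^2)\ge c\Psi_+$.
- If $\xi\ge x_0/2$ and $\omega_0\eta+\sigma/Q^2<\delta/4$, then $|\Psi+\delta|\le\delta/2$ and $\Psi_+\le5\delta/4$.
- In the remaining set, $\omega_0\eta+\sigma/Q^2\ge\Psi_+/5$. For small $\kappa_0$,
$$
\operatorname{Im}\Psi\le-\tfrac1{10}\tau\Psi_++C\tau\kappa\delta-\tfrac14x_0\chi\le-\tfrac1{20}\tau\Psi_+-\tfrac14x_0\chi .
$$

In each set $\Psi$ stays in a fixed half-plane, so its argument is bounded.

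Fix $\chi>0$. These bounds, together with $|\Psi|\ge\sigma/(2Q^2)-C$, give $|\Psi|\ge c(\chi)\Psi_+$ for all $\tau\in[0,\tau_0]$. By (2.4) and Cauchy's theorem, the integral is independent of $\tau$.

At $\tau=\tau_0$ and $\chi=0$, the bounds give $|\Psi|\ge c\Psi_+\ge c\delta$ uniformly. This persists when $\omega$ moves by a small multiple of $\delta$. The deformed integral is thus holomorphic on the disc, and it agrees with $\mathcal I$ on the upper half. ∎

## 6 Uniform factorization theorem

We derive an approximate differential equation in $Q$, using partial integrations of the kind that continue Mellin transforms [16,20]. Put $\vartheta=\kappa\partial_\kappa=-Q^2\partial/\partial Q^2$, at fixed $\omega$ and $\delta$.

**Proposition 6.1 (Approximate Euler equation).** *There is $K$ with the following property. For every integer $N'\ge0$ there is a monic polynomial $\mathfrak b$, with roots of the form $r+h\epsilon$ for $r\in\mathbb Z$ and $h\in\{0,\dots,L\}$, such that in each case of Proposition 5.1*

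$$
|\mathfrak b(\vartheta)\mathcal I|\le C_{N'}\,\kappa^{N'}(\kappa\delta)^{-K},\qquad
|\vartheta^j\mathcal I|\le C_j\,(\kappa\delta)^{-K}\quad(j\ge0). \tag{6.1}
$$

*Proof.* On the contour, $c(A+\bar M)\le|\mathcal F|\le CQ^2(A+\bar M)$. Since $Q^2=1/(\kappa\delta)$, (2.4) gives

$$
\int|I|\le C(\kappa\delta)^{-K}. \tag{6.2}
$$

Call the functions

$$
\frac{\mathfrak m}{U},\qquad\frac{Q^2(\omega-1)\mathfrak m}{\mathcal F},\qquad\frac{Q^2\omega\,\mathfrak m}{\mathcal F},\qquad\frac{\mathfrak m}{\mathcal F}
$$

*ratios*, where $\mathfrak m$ is a monomial of $\Pi=U,A,Y,\bar M$, respectively. By Proposition 5.1, each ratio is bounded on the contour by $C\mathfrak m/\Pi$, evaluated at the real point. Ratios of the last kind are also bounded by $C\kappa\sigma$.

For a product $\rho$ of ratios put $\mathcal I[\rho]=\int I\rho\,d\ell$. The operators $\vartheta$ and $\mathcal E_\gamma$ multiply the numerator of each ratio by an integer. Moreover, $U$ and $\mathcal F$ are linear combinations of such numerators. Therefore $\vartheta\mathcal I[\rho]$ is a combination of $\mathcal I[\rho]$ and terms $\mathcal I[\rho\rho']$, where $\rho'$ is a ratio. All coefficients here and below are independent of $\omega$ and $Q$. With (6.2), this proves the second bound in (6.1).

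Fix a type $t=(\gamma,h)$. The operator $\mathcal E_\gamma+\vartheta$ multiplies every numerator that is not off type by $h$. Applied to $\log U$ or $\log\mathcal F$, it thus gives $h$ plus a combination of off-type ratios. The term $\mathcal E_\gamma(I\rho)$ integrates to zero by Stokes' theorem. Since $\beta-w\in\epsilon+\mathbb Z$, we obtain

$$
(\vartheta-s)\,\mathcal I[\rho]=\sum_{\rho'\text{ off type for }t}\text{const}\cdot\mathcal I[\rho\rho'],\qquad s=s(t,\rho)\in h\epsilon+\mathbb Z. \tag{6.3}
$$

Given a finite combination of terms $\mathcal I[\rho]$, apply the product of their operators $\vartheta-s(t,\rho)$. These operators commute. Every term keeps the ratios it had and gains at least one that is off type for $t$.

We start this process from the identity

$$
\prod_{j=0}^{N'-1}(\vartheta-w-j)\,\mathcal I=(-1)^{N'}\,w(w+1)\cdots(w+N'-1)\int I\,\Big(\frac{M}{\mathcal F}\Big)^{N'}d\ell,
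$$

which follows from $\vartheta\mathcal F=M-\mathcal F$. We then apply (6.3) $k$ times for every type. By Proposition 4.3, each resulting product of ratios is bounded by

$$
C(\kappa\sigma)^{N'}\prod_t\Delta_t^k\le C(\kappa\sigma)^{N'}\min(1,\sigma^{-ck}).
$$

For $ck\ge N'$ this is at most $C\kappa^{N'}$. Now (6.2) gives the first bound in (6.1), with the same $K$. ∎

We call the coefficient of $\omega^J$ in an amplitude its $J$-th *moment*, as the usual dispersion relation suggests.

**Theorem 6.2 (Uniform DIS factorization).** *Let $G$ be admissible and let $0<x_0<1$. There are $K$ and $W_0$ such that the following statements hold for all integers $N,j\ge0$. The constant $C$ may depend on $N$ and $j$, but $K$ and $W_0$ do not.*

*(a) For $x_0\le x<1$ and $W\ge W_0$, the boundary values of $T$ and of every $\Phi_{r,h}$ at $\omega=1/x\pm i0$ are real analytic in $x$.*

*(b) In the same range,*

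$$
\Big|\big((1-x)\partial_x\big)^j(T-T_N)(1/x\pm i0,Q^2)\Big|\le C\,(1-x)^{-K}\Big(\frac{\Lambda^2}{W^2}\Big)^{N+1-L|\epsilon|}. \tag{6.4}
$$

*In particular, $F_G$ is given by the convolutions (3.3), weighted as in (3.2), up to this error.*

*(c) For $1\le J\le Q^2/W_0^2$, the $J$-th moment of $T-T_N$ is bounded by*

$$
C\,J^K\Big(\frac{J\Lambda^2}{Q^2}\Big)^{N+1-L|\epsilon|}. \tag{6.5}
$$

*(d) Every Laurent coefficient at $\epsilon=0$ satisfies (a)–(c), with the last factor $\kappa^{N+1-L|\epsilon|}$ replaced by $\kappa^{N+1}(1+|\log\kappa|)^d$. Here $\kappa$ stands for $\Lambda^2/W^2$ or $J\Lambda^2/Q^2$, and $d$ depends on $N$ and on the coefficient.*

*Proof. Existence of the expansion.* Put $\varrho=N+\frac32$ and take $N'\ge\varrho+K$ in Proposition 6.1. No root of $\mathfrak b$ has real part $\varrho$, because $|h\epsilon|<\frac14$. Invert each factor $\vartheta-s$ by

$$
g\longmapsto\kappa^s\int^\kappa\kappa'^{\,-s-1}g(\kappa')\,d\kappa',
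$$

integrating from $0$ if $\operatorname{Re}s<\varrho$ and from $\kappa_0$ otherwise.

This produces a particular solution that is $O(\delta^{-K}\kappa^\varrho)$, together with its first $\deg\mathfrak b$ derivatives in $\vartheta$. Its difference from $\mathcal I$ solves the homogeneous equation. By (6.1), that difference has initial data $O(\delta^{-K})$ at $\kappa_0$. It is therefore a combination of the functions $\kappa^{r+h\epsilon}\log^k\kappa$ with coefficients $O(\delta^{-K})$.

The polynomial prefactors of Section 2.3 shift $N$ and $K$ by fixed amounts. Hence, in all three cases of Proposition 5.1,

$$
T=\sum_{r\le N+1}\sum_{h=0}^L\frac{\tilde\Phi_{r,h}(\omega;\log Q^2)}{(Q^2)^{r+h\epsilon}}+O\big(\delta^{-K}\kappa^{N+3/2}\big). \tag{6.6}
$$

Each $\tilde\Phi_{r,h}$ is a polynomial in $\log Q^2$, and $r$ is bounded below by (6.2). In cases 1 and 3 the construction is holomorphic in $\omega$. By uniqueness of asymptotic expansions, the coefficients do not depend on $N$ and agree on overlaps. They are thus holomorphic on $\Omega$ and continue from either side to the discs of case 3.

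*Identification of the coefficients.* First let $p^2<0$ and take $p,q$ Euclidean. Then $\omega=\hat\omega/Q$, where $\hat\omega$ stays fixed as $Q\to\infty$ and can take any value in an interval around zero. Insert this into (6.6) and Taylor expand in $\omega$. The result is an asymptotic series in the functions

$$
\hat\omega^J\,Q^{-J-2r-2h\epsilon}\log^kQ .
$$

Theorem 3.1 gives the same series with $\Phi_{r,h}$ in place of $\tilde\Phi_{r,h}$. At each power of $Q$ and $\log Q$, the coefficient is a polynomial in $\hat\omega$. Comparing these polynomials shows that $\tilde\Phi_{r,h}$ and $\Phi_{r,h}$ have the same Taylor series. They therefore agree on $\Omega$, and the logarithms in (6.6) are absent.

For $|\omega|\le\frac12$, the estimates are uniform for $p^2$ in a complex neighborhood of any real point below $m_*^2$, since $\operatorname{Re}M\asymp\bar M$ there. So $\tilde\Phi_{r,h}$ is holomorphic in $p^2$. The same is true of $\Phi_{r,h}$, because every cut of $G/\gamma$ is a cut of $G$. The identity thus extends to all $p^2<m_*^2$. Together with Proposition 5.1, this proves (a).

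*The bounds.* We have shown that $\delta^{r+h\epsilon}\Phi_{r,h}=O(\delta^{-K})$. Moving the terms with $r=N+1$ into the remainder of (6.6) gives

$$
|T-T_N|\le C\,\delta^{-K}\kappa^{N+1-L|\epsilon|}. \tag{6.7}
$$

In case 3 take $\omega_0=1/x$, so that $\delta\asymp1-x$ and $\kappa=1/W^2$. Cauchy's estimate on the disc of radius $c\delta$ gives (b).

For (c), integrate $\omega^{-J-1}(T-T_N)$ over the circle $|\omega|=1-1/(2J)$, on which $|\omega|^{-J}\le2$. On the right half of the circle, case 2 applies with $\delta\ge1/(2J)$, once $W_0$ is enlarged. On the left half, exchange $a$ and $b$, which reverses the sign of $\omega$. Then (6.7) gives (6.5).

For (d), extract Laurent coefficients by integrating (6.6) over $|\epsilon|=\epsilon_0$. The remainder keeps its bound. Each $\Phi_{N+1,h}$ has a pole of finite order at $\epsilon=0$, and its Laurent coefficients are $O(\delta^{-K-N-2})$. The terms with $r=N+1$ therefore contribute at most

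$$
C\,\delta^{-K-1}\kappa^{N+1}\big(1+|\log Q^2|\big)^d .
$$

Since $\log Q^2=-\log\kappa-\log\delta$, increasing $K$ by two absorbs the dependence on $\delta$. The two Cauchy estimates then apply as before. ∎

## 7 Two concrete checks

**Example 7.1 (Handbag).** Take the scalar box with equal masses $m>0$. Edge 1 joins $y$ to $y'$, edge 3 joins $a$ to $b$, and edges 2 and 4 join $a$ to $y$ and $b$ to $y'$. Then

$$
U=\sum_e\alpha_e,\qquad A=\alpha_1(\alpha_2+\alpha_3+\alpha_4),\qquad Y=\alpha_1(\alpha_2+\alpha_4),\qquad \bar M\asymp U^2.
$$

Consider $\alpha_1\sim\alpha_2\sim\alpha_4\ll\alpha_3$, where $\sigma$ is large and $\eta$ is small. Rescaling all three small parameters changes $\eta$, so an expansion in that scaling loses an extra power of $1-x$ at each order. Proposition 4.3 selects $\gamma=\{1\}$ instead, and this rescaling leaves $\eta$ fixed.

Up to normalization, the leading correlator of this subgraph is

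$$
\mathsf f(z)=\Gamma(3-D/2)\,(1-z)\,\big[m^2-z(1-z)p^2\big]^{D/2-3},\qquad 0<z<1.
$$

Equation (3.3) gives the parton-model term $x\,\mathsf f(x)/Q^2$.

**Example 7.2 (Optimality).** Take two parallel lines of mass $m$, with $a=y$, $b=y'$ and $p^2=0$. In four dimensions,

$$
F_G\propto\sqrt{1-4m^2/W^2}\,.
$$

Every Taylor coefficient in $m^2/W^2$ is nonzero, so at fixed large $W$ the remainder does not tend to zero as $x\to1$. If (1.2) held with $W^2$ replaced by $Q^2(1-x)^\theta$ for some $\theta<1$, it would tend to zero for large $N$. The expansion parameter is therefore optimal. The branch point at $W=2m$ shows that a condition $W\ge W_0$ is also necessary.

## 8 QCD realization

**Corollary 8.1 (Convolution formula in QCD).** *Consider QCD in a covariant gauge, with arbitrary quark masses, at any fixed order in $\alpha_s$. Let the target be a colour-singlet current or an off-shell parton with $p^2<0$. Then the coefficient of $\epsilon^0$ in each unpolarized structure function equals that of a finite sum of hard–collinear convolutions, up to a remainder obeying (1.2).*

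*Proof.* There are finitely many graphs, including counterterm graphs whose coefficients are Laurent polynomials in $\epsilon$. A bridge with zero momentum has a colour singlet on the side away from the target, so its graph vanishes. Every other graph that has a discontinuity is admissible, since $p^2<0$.

Contracting the Compton tensor with the metric and with $p$ and $q$ gives polynomial numerators. The structure functions are combinations of these contractions. Their kinematic denominators are powers of $x$, $Q^2$ and $1+4x^2p^2/Q^2$, and the last factor can be expanded uniformly. Now apply Theorem 6.2(d). ∎

The diagram chase of [1] uses the collar equivalence to obtain a hard–collinear representative of the observable modulo power corrections. Here $\sum_i\mathsf C_i\otimes\mathsf f_i$ is such a representative, and (3.3) is its measured image. We obtain it without constructing the regime factorization algebra of [1].

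**Corollary 8.2 (Moments suffice).** *Let $T$ now denote the $\epsilon^0$ coefficient of a finite sum of admissible graphs. Let $\hat T_N$ be a finite sum of terms $Q^{-2r}\log^kQ^2\,\hat\Phi_{r,k}(\omega)$, with $r\le N$ and $\hat\Phi_{r,k}$ holomorphic on $\Omega$. Suppose that, for all but finitely many fixed $J$, the $J$-th moment of $T-\hat T_N$ is $o(Q^{-2N})$. Then the discontinuity of $\hat T_N$ approximates the structure function with the remainder (1.2).*

*Proof.* By Theorem 6.2(c),(d), the same moments of $T_N-\hat T_N$ are $o(Q^{-2N})$. They are finite sums of terms $Q^{-2r}\log^kQ^2$ with $r\le N$, so they vanish. Hence $T_N-\hat T_N$ is a polynomial in $\omega$ and has no discontinuity. ∎

Changes of scheme, renormalization of the light-ray operators, and the reduction to gauge-invariant twist-two operators are all identities between moments. Once such an identity is known at each fixed spin, the resulting convolution formula holds pointwise with the bound (1.2). No further estimate is required.

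## 9 Discussion

The theorem is perturbative. It gives no control of $C$, $K$ or $W_0$ as the loop order grows, and we have not determined the best value of $K$. It does not address confined targets.

Two kinematic boundaries remain open. The lower bound (4.1) vanishes at $\xi=0$, so the estimates are not uniform as $x\to0$. Targets exactly at threshold, such as an on-shell quark coupled to massless gluons, violate (2.2).

In a covariant gauge, the leading power of Corollary 8.1 includes correlators with additional longitudinal gluons. Collecting them into Wilson lines uses the standard Ward identities [2], which we have not reproved.

## 10 Conclusion

For admissible forward Compton graphs, the convolution formula that [1] derives from an assumed collar equivalence holds unconditionally, at every loop order and every power. It holds pointwise on the physical cut, and its terms are real analytic in $x$. The optimal parameter $\Lambda^2/W^2$ controls the remainder up to threshold, and $J\Lambda^2/Q^2$ controls it at large spin.

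## References

[1] D. Keller, *Scheme-invariant stratified factorization algebras for inclusive deep inelastic scattering*, arXiv:2605.16231.

[2] J. C. Collins, D. E. Soper and G. Sterman, *Factorization of hard processes in QCD*, hep-ph/0409313; J. Collins, *Foundations of Perturbative QCD*, Cambridge University Press (2011).

[3] G. Sterman and Z. Yu, *Collinear factorization and evolution*, arXiv:2610.38666.

[4] W. Zimmermann, Ann. Phys. **77** (1973) 570.

[5] V. A. Smirnov, *Asymptotic expansions in limits of large momenta and masses*, Commun. Math. Phys. **134** (1990) 109; *Applied Asymptotic Expansions in Momenta and Masses*, Springer (2002). The form used here is Eq. (2) of hep-th/9412063.

[6] S. Hollands and C. Kopper, Commun. Math. Phys. **313** (2012) 257.

[7] S. A. Anikin and O. I. Zavialov, Ann. Phys. **116** (1978) 135; S. A. Anikin, Theor. Math. Phys. **52** (1982) 829.

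[8] A. V. Efremov and A. V. Radyushkin, Theor. Math. Phys. **44** (1980) 573.

[9] Y. Ma, *All-order prescription for facet regions in massless wide-angle scattering*, arXiv:2601.22144.

[10] E. Gardi, *Hidden Region Finder: asymptotic expansions of Feynman integrals in Minkowski space*, arXiv:2609.29442.

[11] E. Gardi, G. P. Korchemsky, D. A. Ross and S. Tafat, *Power corrections in deep inelastic structure functions at large Bjorken x*, hep-ph/0203161.

[12] P. Chen, A. Idilbi and X. Ji, hep-ph/0607003; T. Becher, M. Neubert and B. D. Pecjak, hep-ph/0607228.

[13] M. Beneke, M. Schnubel and R. Szafron, *Next-to-leading power endpoint DIS and PDF factorization*, arXiv:2608.25502.

[14] N. Nakanishi, *Graph Theory and Feynman Integrals*, Gordon and Breach (1971).

[15] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press (2016), Chs. 2–4.

[16] E. Panzer, *On hyperlogarithms and Feynman integrals with divergences and many scales*, arXiv:1401.4361, Sec. 5; *Feynman integrals and hyperlogarithms*, arXiv:1506.07243, Sec. 2.2.

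[17] A. V. Radyushkin, Phys. Lett. B **131** (1983) 179.

[18] A. Pak and A. Smirnov, Eur. Phys. J. C **71** (2011) 1626.

[19] Z. Nagy and D. E. Soper, Phys. Rev. D **74** (2006) 093006.

[20] L. Nilsson and M. Passare, *Mellin transforms of multivariate rational functions*, J. Geom. Anal. **23** (2013) 24.
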